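\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Lrel}{\mathrel{\mathcal{L}}}
\newcommand{\Rrel}{\mathrel{\mathcal{R}}}
\newcommand{\Hrel}{\mathrel{\mathcal{H}}}
\newcommand{\Drel}{\mathrel{\mathcal{D}}}
\newcommand{\paut}[1]{\operatorname{PAut}(#1)}
\newcommand{\psym}[1]{\operatorname{PSym}(#1)}
\newcommand{\Sgrp}{\mathcal{S}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Partial automorphism monoids of graphs via orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isomorphisms between induced subgraphs of a finite graph form an inverse monoid. Jajcay, Jajcayov\'a, Szak\'acs and Szendrei characterized the monoids obtained in this way from graphs and from edge-colored digraphs, both as monoids of partial permutations and up to isomorphism. We give a short, self-contained proof of all four characterizations. It uses a single construction, in which each ordered pair of points is colored by its orbit under the monoid.
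\end{abstract}

\maketitle

\section{Introduction}

A graph may have no nontrivial automorphism and still have many isomorphisms between its induced subgraphs. These are the \emph{partial automorphisms} of the graph $\Gamma$, and they form an inverse monoid $\paut\Gamma$. It is natural to ask which inverse monoids occur. Jajcay, Jajcayov\'a, Szak\'acs and Szendrei \cite{JJSS} answered this for graphs and for edge-colored digraphs, in terms of idempotents, joins and Green's relations. Their results have since been used in the study of asymmetric graphs \cite{JP}.

The aim of this paper is to simplify the proof. Given an inverse monoid $\Sgrp$ of partial permutations of $X$ which is closed under restriction, color each pair $(x,y)\in X\times X$ by its orbit under $\Sgrp$. By the definition of an orbit, a partial permutation preserves the colors exactly when its restrictions to at most two points belong to $\Sgrp$. The join condition of \cite{JJSS} says that such a map belongs to $\Sgrp$ itself, and this settles the edge-colored case. The two further conditions for graphs say that the colors are just `equal', `adjacent' and `non-adjacent'.

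Sections \ref{sec:graph} and \ref{sec:sem} contain the definitions, and the coloring is introduced in Section \ref{sec:orb}. In Section \ref{sec:equal} we determine when a monoid is \emph{equal} to a partial automorphism monoid (Theorems \ref{thm:graph} and \ref{thm:col}), and in Section \ref{sec:iso} when it is \emph{isomorphic} to one (Theorems \ref{thm:graph2} and \ref{thm:col2}). These theorems and their two corollaries are due to the authors of \cite{JJSS}, and carry the same numbers as there. No result of that paper is used in our proofs.

The only earlier proof we know is the original one. It makes separate constructions for graphs and for edge-colored digraphs, the second depending on a choice of representatives of $\mathcal D$-classes. For each construction it checks two inclusions, treating ranks $1$ and $2$ separately, and then passes to higher ranks by a comparison result \cite[Proposition 4.3]{JJSS}. Here both constructions and all these verifications are replaced by Proposition \ref{prop:orb}, which involves no choices and no cases. For the abstract theorems we use the same action on atoms as \cite{JJSS}. We obtain its faithfulness from the fact that it separates idempotents, and so need not extend bijections of atoms to isomorphisms of Boolean algebras.

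The ideas involved have a history. Coloring pairs by their orbits is the device behind Wielandt's $2$-closure of a permutation group \cite{Wie}. Pouzet and Thi\'ery \cite[Appendix A.3]{PT} consider restriction-closed inverse monoids under the name \emph{permutation groupoids}, and observe that each finite one consists of the local isomorphisms of some relational structure, with no bound on the arities. Proposition \ref{prop:orb} is the binary form of that observation. That partial automorphisms are detected on two points is \cite[Lemma 4.1]{JJSS}. Finally, Proposition \ref{prop:rep} is a special case of Munn's description of fundamental inverse semigroups \cite{Munn} (see also \cite[Section 5.2]{Lawson}), which we prove directly.

\section{Preliminaries on graphs}\label{sec:graph}

Throughout, $X$ is a finite set. A \emph{partial permutation} of $X$ is a bijection $\varphi\colon\dom\varphi\to\ran\varphi$ between subsets of $X$, and its \emph{rank} is $|\dom\varphi|$. An \emph{edge-colored digraph} $\Gamma=(X,E_1,\ldots,E_l)$ is given by pairwise disjoint sets $E_c\subseteq X\times X$, so loops are allowed. The set $\paut\Gamma$ consists of the partial permutations $\varphi$ such that
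\begin{equation}\label{eq:def}
(x,y)\in E_c\iff(\varphi(x),\varphi(y))\in E_c\qquad\text{for all $x,y\in\dom\varphi$ and all $c$.}
\end{equation}

A \emph{graph} $\Gamma=(X,E)$ is the case of one symmetric relation without loops, and $\widetilde\Gamma=(X,\widetilde E)$ denotes its complement. The \emph{blocks} of $\Gamma$ are the nonempty sets among $E$, $\widetilde E$ and the diagonal $\Delta=\{(x,x):x\in X\}$. They partition $X\times X$ and determine $\Gamma$ up to complementation. A partial permutation lies in $\paut\Gamma$ if and only if it keeps every pair from its domain in the same block.

\section{Preliminaries on inverse monoids}\label{sec:sem}

We need only the first facts of the theory, for which see \cite{Lawson}.

\subsection{Abstract inverse monoids}

A monoid $\Sgrp$ is \emph{inverse} if each $s$ has a unique $s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Then $(st)^{-1}=t^{-1}s^{-1}$, homomorphisms between inverse monoids preserve inverses, and the idempotents commute and form a semilattice $E(\Sgrp)$. The \emph{natural order} is given by $s\le t$ if $s=te$ for some $e\in E(\Sgrp)$, and a \emph{join} is a least upper bound in this order. A set $A\subseteq\Sgrp$ is \emph{compatible} if $ab^{-1}$ and $a^{-1}b$ are idempotent for all $a,b\in A$.

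As in \cite{JJSS}, we call $\Sgrp$ \emph{Boolean} if it has a zero and $E(\Sgrp)$ is the meet semilattice of a Boolean algebra; no other joins are required to exist. We call $\Sgrp$ \emph{fundamental} if each $s\in\Sgrp$ is determined by the map
\[
\delta_s\colon e\mapsto ses^{-1}\qquad(e\in E(\Sgrp),\ e\le s^{-1}s).
\]

Green's relations are defined by $s\Lrel t$ if $\Sgrp s=\Sgrp t$, by $s\Rrel t$ if $s\Sgrp=t\Sgrp$, and by ${\Hrel}={\Lrel}\cap{\Rrel}$ and ${\Drel}={\Lrel}\circ{\Rrel}$. If $\Sgrp$ is finite, its $\mathcal D$-classes are partially ordered by $D_a\le D_b$ if $a\in\Sgrp b\Sgrp$. If it also has a zero, the \emph{height} of $D_a$ is the largest $h$ for which there is a chain $\{0\}<D_1<\dots<D_h=D_a$. An element is \emph{$0$-minimal} if it is minimal among the nonzero elements in the natural order.

\subsection{Monoids of partial permutations}

Under composition from right to left, the partial permutations of $X$ form an inverse monoid $\psym X$. Its idempotents are the maps $\id_Y$ with $Y\subseteq X$, and its natural order is restriction. Regarding maps as sets of pairs, a set $A\subseteq\psym X$ is compatible if and only if $\bigcup A$ is a partial permutation, which is then its join.

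An inverse submonoid $\Sgrp$ of $\psym X$ is \emph{full} if it contains every $\id_Y$. It is then closed under restriction, since $s|_Y=s\id_Y$.

For $r,s,t\in\Sgrp$, the equation $t=rs$ implies $\dom t\subseteq\dom s$, while $\dom t=\dom s$ implies $t=(ts^{-1})s$. So $\Lrel$ means equality of domains, and dually $\Rrel$ means equality of ranges. Hence
\begin{enumerate}
\item[(H)] $s\Hrel t$ if and only if $\dom s=\dom t$ and $\ran s=\ran t$;
\item[(D)] $s\Drel t$ if and only if some element of $\Sgrp$ has domain $\dom s$ and range $\dom t$.
\end{enumerate}
For (D), note that $s\Lrel u\Rrel t$ gives the element $t^{-1}u$, and that an element $v$ as in (D) gives $s\Lrel tv\Rrel t$.

\section{The orbitals of an inverse monoid of partial permutations}\label{sec:orb}

The join condition of \cite{JJSS} on an inverse submonoid $\Sgrp$ of $\psym X$ is the following.
\begin{enumerate}
\item[(U)] If $A\subseteq\Sgrp$ is a compatible set of elements of rank $1$, and $a\cup b\in\Sgrp$ for all $a,b\in A$, then $\bigcup A\in\Sgrp$.
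\end{enumerate}
A compatible set of maps of rank $1$ is just the set of one-point restrictions of a partial permutation $\varphi$, namely of its union. Therefore (U) can be read as follows, where $x=y$ is allowed.
\begin{enumerate}
\item[(U)] If $\varphi\in\psym X$ and $\varphi|_{\{x,y\}}\in\Sgrp$ for all $x,y\in\dom\varphi$, then $\varphi\in\Sgrp$.
\end{enumerate}

\begin{Lem}\label{lem:nec}
For each edge-colored digraph $\Gamma$ on $X$, the set $\paut\Gamma$ is a full inverse submonoid of $\psym X$ satisfying {\rm (U)}.
\end{Lem}

\begin{proof}
Condition \eqref{eq:def} holds for every $\id_Y$, passes to products and inverses, and involves at most two points at a time.
\end{proof}

Now let $\Sgrp$ be any full inverse submonoid of $\psym X$. Write $(x,y)\sim(u,v)$ if some $s\in\Sgrp$ has $s(x)=u$ and $s(y)=v$. This is an equivalence relation on $X\times X$, because $\Sgrp$ contains $\id_X$ and is closed under inverses and products. Its classes are the \emph{orbitals} of $\Sgrp$. Each of them is contained in $\Delta$ or disjoint from it. Let $\Gamma_\Sgrp$ be the edge-colored digraph on $X$ whose color classes are the orbitals.

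\begin{Prop}\label{prop:orb}
If a full inverse submonoid $\Sgrp$ of $\psym X$ satisfies {\rm (U)}, then $\Sgrp=\paut{\Gamma_\Sgrp}$.
\end{Prop}

\begin{proof}
Let $\varphi\in\psym X$. Since $\Sgrp$ is closed under restriction, for $x,y\in\dom\varphi$ we have
\[
(x,y)\sim(\varphi(x),\varphi(y))\iff\varphi|_{\{x,y\}}\in\Sgrp.
\]
The left side holds for all $x,y$ exactly when $\varphi\in\paut{\Gamma_\Sgrp}$. By (U) and closure under restriction, the right side holds for all $x,y$ exactly when $\varphi\in\Sgrp$.
\end{proof}

\section{Which monoids of partial permutations are partial automorphism monoids?}\label{sec:equal}

For graphs, it remains only to recognize when the orbitals are the blocks of a graph.

\begin{Thm}[Graphs]\label{thm:graph}
An inverse submonoid $\Sgrp$ of $\psym X$ equals $\paut\Gamma$ for some graph $\Gamma$ on $X$ if and only if
\begin{enumerate}
\item $\Sgrp$ is full,
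\item $\Sgrp$ satisfies {\rm (U)},
\item $\Sgrp$ has at most two $\mathcal D$-classes of rank $2$,
\item every element of rank $2$ has a nontrivial $\mathcal H$-class.
\end{enumerate}
\end{Thm}

When $|X|\ge2$, condition (1) also guarantees at least one $\mathcal D$-class of rank $2$. This is thus the statement in \cite{JJSS}, with the cases $|X|\le1$ included.

\begin{proof}
By Lemma \ref{lem:nec} we may assume (1) and (2). Then, for a graph $\Gamma$ on $X$,
\begin{equation}\label{eq:blocks}
\Sgrp=\paut\Gamma\iff\text{the orbitals of $\Sgrp$ are the blocks of $\Gamma$.}
\end{equation}
Indeed, the right side gives $\paut\Gamma=\paut{\Gamma_\Sgrp}=\Sgrp$ by Proposition \ref{prop:orb}. Conversely, partial automorphisms preserve blocks, and if $(x,y)$ and $(u,v)$ lie in one block, then $x\mapsto u$, $y\mapsto v$ is a partial automorphism.

Let $s\in\Sgrp$ have a two-element domain $\{x,y\}$; by (1), every two-element set occurs. Let $\tau$ be the transposition with this domain. By (H), the only possible element other than $s$ in its $\mathcal H$-class is $s\tau$, and $s\tau\in\Sgrp$ if and only if $\tau=s^{-1}s\tau\in\Sgrp$. Hence (4) says that $(x,y)\sim(y,x)$ for all $x,y$, that is, every orbital is symmetric.

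Suppose this is so. An element exchanging $x$ and $y$ sends $(x,x)$ to $(y,y)$, so all diagonal pairs are equivalent. Also, an element of $\Sgrp$ with domain $\{x,y\}$ and range $\{u,v\}$ now exists if and only if $(x,y)\sim(u,v)$. By (D), the $\mathcal D$-classes of rank $2$ therefore correspond bijectively to the orbitals off the diagonal.

So (3) and (4) together say that the orbitals are $\Delta$ (if nonempty) and at most two other relations, both symmetric. Equivalently, they are the blocks of a graph, and \eqref{eq:blocks} completes the proof.
\end{proof}

Since the blocks determine a graph up to complementation, \eqref{eq:blocks} also gives uniqueness.

\begin{Cor}\label{cor:unique}
Two graphs on $X$ have the same partial automorphism monoid if and only if they are equal or complementary.
\end{Cor}

\begin{Thm}[Edge-colored digraphs]\label{thm:col}
An inverse submonoid $\Sgrp$ of $\psym X$ equals $\paut\Gamma$ for some edge-colored digraph $\Gamma$ on $X$ if and only if it is full and satisfies {\rm (U)}.
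\end{Thm}

\begin{proof}
Combine Lemma \ref{lem:nec} and Proposition \ref{prop:orb}.
\end{proof}

\begin{Rem}
As noted in \cite[Remark 5.4]{JJSS}, the color $c$ can be replaced by $c$ parallel edges. So Theorem \ref{thm:col} also holds for uncolored digraphs with multiple edges, a partial automorphism being a partial permutation of the vertices which preserves multiplicities. Multiple edges are needed for this. The monoid $\{\id_Y:Y\subseteq X\}$ with $|X|=3$ is full and satisfies (U). But in an uncolored digraph on $X$ without multiple edges, some two vertices both have or both lack a loop, and a partial automorphism then sends one to the other.
\end{Rem}

\section{Which inverse monoids are isomorphic to partial automorphism monoids?}\label{sec:iso}

We first identify the full inverse submonoids of $\psym X$ up to isomorphism, and then translate the remaining conditions.

\begin{Prop}\label{prop:rep}
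A finite inverse monoid is isomorphic to a full inverse submonoid of some $\psym X$ if and only if it is Boolean and fundamental.
\end{Prop}

\begin{proof}
A full inverse submonoid of $\psym X$ is Boolean, since its idempotents correspond to the subsets of $X$ and the empty map is a zero. It is fundamental, since $s(x)=y$ if and only if $\delta_s(\id_{\{x\}})=\id_{\{y\}}$.

Conversely, let $\Sgrp$ be Boolean and fundamental, and let $X$ be the set of atoms of $E(\Sgrp)$. The rule $s\cdot e=ses^{-1}$ defines an order-preserving action of $\Sgrp$ on $E(\Sgrp)$. It fixes $0$, and $f\cdot e=fe$ when $f$ is idempotent.

For $x\in X$, the idempotent $s\cdot x$ is zero or an atom. Indeed, let $f\le s\cdot x$. Then $s^{-1}\cdot f\le(s^{-1}s)\cdot x\le x$, so $s^{-1}\cdot f$ is $0$ or $x$. As $f\le ss^{-1}$, it follows that $f=s\cdot(s^{-1}\cdot f)$ is $0$ or $s\cdot x$.

We can therefore define a partial map $\hat s$ of $X$ by $\hat s(x)=s\cdot x$ whenever $s\cdot x\ne0$. For such $x$, the idempotent $s^{-1}\cdot(s\cdot x)\le x$ is nonzero, because $s$ sends it to $s\cdot x$. So it equals $x$, and $\hat s$ is injective. Since the action fixes $0$, the map $s\mapsto\hat s$ is a homomorphism $\Sgrp\to\psym X$.

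For an idempotent $e$, the map $\hat e$ is the identity on the set of atoms below $e$. As $E(\Sgrp)$ is a finite Boolean algebra, $e\mapsto\hat e$ is a bijection onto $\{\id_Y:Y\subseteq X\}$. In particular the image of $\Sgrp$ is full. Finally, suppose $\hat s=\hat t$. Then the idempotents $s^{-1}s$ and $t^{-1}t$ have the same image, so they are equal, and the same holds for $ses^{-1}$ and $tet^{-1}$ for each $e\in E(\Sgrp)$. Thus $\delta_s=\delta_t$, and $s=t$.
\end{proof}

\begin{Lem}\label{lem:dict}
Let $\Sgrp$ be a full inverse submonoid of $\psym X$. Then its $0$-minimal elements are those of rank $1$, a set $A\subseteq\Sgrp$ has a join in $\Sgrp$ if and only if $\bigcup A\in\Sgrp$, and the height of each $\mathcal D$-class is its rank.
\end{Lem}

\begin{proof}
The first two claims follow from closure under restriction; for the second, note that $\bigcup A$ is a restriction of every upper bound of $A$.

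If $a=rbt$ in $\Sgrp$, then $t$ maps $\dom a$ injectively into $\dom b$. So either $a$ has smaller rank than $b$, or $a\Drel b$ by (D). Thus the rank drops at each step of a descending chain of $\mathcal D$-classes. Deleting points from the domain one at a time gives a chain in which it always drops by exactly one.
\end{proof}

\begin{Thm}[Graphs, up to isomorphism]\label{thm:graph2}
A finite inverse monoid $\Sgrp$ is isomorphic to the partial automorphism monoid of a finite graph if and only if
\begin{enumerate}
\item $\Sgrp$ is Boolean,
\item $\Sgrp$ is fundamental,
\item a compatible set of $0$-minimal elements has a join in $\Sgrp$ whenever all its two-element subsets do,
\item $\Sgrp$ has at most two $\mathcal D$-classes of height $2$,
\item the $\mathcal H$-classes in the $\mathcal D$-classes of height $2$ are nontrivial.
\end{enumerate}
\end{Thm}

\begin{proof}
All five conditions are invariant under isomorphism. By Proposition \ref{prop:rep} and Lemma \ref{lem:nec}, in either direction we may assume that $\Sgrp$ is a full inverse submonoid of some $\psym X$, and then (1) and (2) hold. By Lemma \ref{lem:dict}, conditions (3), (4), (5) are now conditions (2), (3), (4) of Theorem \ref{thm:graph}.
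\end{proof}

The same proof, with Theorem \ref{thm:col} in place of Theorem \ref{thm:graph}, gives the colored version.

\begin{Thm}[Edge-colored digraphs, up to isomorphism]\label{thm:col2}
A finite inverse monoid is isomorphic to the partial automorphism monoid of a finite edge-colored digraph if and only if it satisfies conditions {\rm (1)--(3)} of Theorem \ref{thm:graph2}.
\end{Thm}

Lastly, we recover the graph from the abstract monoid.

\begin{Cor}
For finite graphs $\Gamma$ and $\Gamma'$, we have $\paut\Gamma\cong\paut{\Gamma'}$ if and only if $\Gamma'$ is isomorphic to $\Gamma$ or to $\widetilde\Gamma$.
\end{Cor}

\begin{proof}
Sufficiency is clear. An isomorphism $\iota\colon\paut\Gamma\to\paut{\Gamma'}$ matches up the atoms of the two semilattices of idempotents, so $\iota(\id_{\{x\}})=\id_{\{\beta(x)\}}$ for a bijection $\beta$ between the vertex sets. Since $s(x)=y$ is equivalent to $s\id_{\{x\}}s^{-1}=\id_{\{y\}}$, we get $\iota(s)=\beta s\beta^{-1}$ for all $s$. Hence $\paut{\Gamma'}=\paut{\beta(\Gamma)}$, and Corollary \ref{cor:unique} applies.
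\end{proof}

\end{document}
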